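\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wT}{\widetilde T}
\newcommand{\Tcr}{T_{\rm cr}}
\newcommand{\wto}{\rightharpoonup}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[An elementary proof of the sharp interface limit]{An elementary proof of the sharp interface limit for phase-field models of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

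\begin{abstract}
Riva and Rocca proved that two Cahn--Hilliard--nutrient systems describing tumor growth converge, as the interface thickness $\eps$ vanishes, to varifold solutions of Mullins--Sekerka type flows. Their argument relies on Chen's theorem on the discrepancy, which is obtained by blow-up. We give a short self-contained proof of their results. The main ingredient is a bound of order $\sqrt\eps\,|\log\eps|$ for the positive part of the discrepancy, valid up to the boundary, which follows from the divergence theorem applied to two explicit vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In a diffuse interface description of tumor growth, the tissue is represented by a phase variable $\varphi^\eps$. It is close to $1$ in the tumor and to $-1$ in the healthy region, and passes from one value to the other across a layer of thickness $\eps$. Its evolution is coupled with that of a nutrient concentration $\sigma^\eps$ through the system
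\begin{equation}\label{eq:diffuse}
\begin{cases}
\dot\varphi^\eps-\Delta\mu^\eps=R(\varphi^\eps,\sigma^\eps,\mu^\eps),\quad \mu^\eps=-\eps\Delta\varphi^\eps+\frac1\eps F'(\varphi^\eps),&\text{in }Q,\\
\dot\sigma^\eps-\Delta\sigma^\eps=S(\varphi^\eps,\sigma^\eps,\mu^\eps),&\text{in }Q,\\
\partial_n\varphi^\eps=\partial_n\mu^\eps=\partial_n\sigma^\eps=0,&\text{on }(0,T)\times\partial\Omega,\\
\varphi^\eps(0)=\varphi^\eps_0,\quad\sigma^\eps(0)=\sigma^\eps_0,&\text{in }\Omega.
\end{cases}
\end{equation}
Here $Q=(0,T)\times\Omega$, $n$ is the outer normal to $\partial\Omega$, and $F$ is a double-well potential. As in \cite{RR}, two kinds of sources are considered:
\begin{align*}
&\text{Problem P:}&&R=-S=P(\varphi)(\sigma-\mu),\\
&\text{Problem H:}&&R=(\sigma-1)H(\varphi),\qquad S=-\sigma H(\varphi).
\end{align*}
The formal analysis of \cite{GLSS} predicts the following limit as $\eps\to0$. The phase $\varphi$ equals $1$ in a set $Q^C$ and $-1$ outside it. The two regions are separated by an interface $\Gamma$, with mean curvature $\kappa$, whose normal velocity is given by half the jump of the normal derivative of $\mu$. Moreover
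\begin{equation}\label{eq:sharp}
-\Delta\mu=R\ \text{ in }Q\setminus\Gamma,\qquad \mu=\theta\kappa\ \text{ on }\Gamma,\qquad \dot\sigma-\Delta\sigma=S\ \text{ in }Q,
\end{equation}
with homogeneous Neumann conditions, where $\theta:=\int_{-1}^1\sqrt{F(u)/2}\d u$.

This limit was justified by Riva and Rocca \cite{RR}, within the theory of varifold solutions that Chen \cite{Chen} developed for the Cahn--Hilliard equation. Other applications of that theory can be found in \cite{AL,Lam,MR}. Its hard step concerns the \emph{discrepancy}
\[
\xi^\eps(u):=\frac\eps2|\nabla u|^2-\frac1\eps F(u).
\]
To represent the limit of the stress tensors by a varifold, one has to know that the positive part of $\xi^\eps(\varphi^\eps)$ disappears. In \cite{RR} this fact is quoted from \cite[Theorem~3.6]{Chen}. Chen proves it by blowing up at scale $\eps$ and comparing with entire solutions, for which Modica's inequality \cite{Mod85} is available. A covering argument and a separate bound on the energy near the wells are also required. The method was adapted to surfaces in \cite{AK} and made quantitative in \cite{RS}, and Chen's theorem is still the tool used in the recent paper \cite{LT}. For constant chemical potential there are pointwise bounds based on the maximum principle, see \cite{HT} and, for $\mu=0$, \cite[Section~2.2]{Liu}. They do not apply here, since $\mu^\eps$ is controlled only in an integral norm.

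\medskip

In this paper we prove the convergence theorems of \cite{RR} without Chen's theorem. We show that, if $\partial_nu=0$, $\mu=-\eps\Delta u+F'(u)/\eps$ and $E$ is the Ginzburg--Landau energy of $u$, then
\begin{equation}\label{eq:intro}
\int_\Omega\xi^\eps(u)^+\d x\le\eps|\Omega|+C|\log\eps|\big(\sqrt{\eps E}\,\|\mu\|_2+\eps E\big).
\end{equation}
The proof consists in integrating the divergence of the two fields
\[
h\,\big((\nu\cdot\nabla)\nu-\nu\dv\nu\big)\quad\text{and}\quad h\,k(u)\,\nu,\qquad\text{where }\nu=\frac{\nabla u}{|\nabla u|},\quad h=(\xi^\eps(u)-\eps)^+,
\]
and $k$ is a primitive of $(F+\eps^2)^{-1/2}$. The first field bounds the mean curvature of the level sets of $u$ in the region $\{h>0\}$. The second turns that bound into an estimate of $\int h$. No compactness argument, maximum principle or elliptic estimate is involved. Because of the logarithm, \eqref{eq:intro} does not contain Chen's estimate in every regime, but it gives an explicit rate when $E$ and $\|\mu\|_2$ are bounded.

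The pointwise formulas that we use are classical. They belong to the theory of $P$-functions \cite{Mod85,Sperb}, and the link between $\nabla\xi^\eps$ and the curvature of level sets is exploited for phase-field curvature energies in \cite{BM,ERR}. The boundary term is handled as in \cite[Section~3.1.1]{Gris}. What is new, to our knowledge, is their combination into \eqref{eq:intro}.

The rest of the argument keeps the scheme of \cite{Chen,RR}. From \cite{Chen} we take the mollification argument for time regularity, the use of the stress tensor to bound the mean of $\mu^\eps$, and the formula for the varifold. From \cite{RR} we take the Gr\"onwall estimate for Problem H and the criteria for global existence. We shorten this part as well. The two problems are treated together, and the mean of $\mu^\eps$ is bounded with finitely many fixed test fields, as is customary for Lagrange multipliers, so no auxiliary Neumann problem is solved. The restarting procedure used in \cite{RR} for Problem H is not needed either.

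\bigskip

\noindent\textbf{Plan of the paper.} Section~\ref{sec:setting} contains the hypotheses, the notions of solution and the statements. Estimate \eqref{eq:intro} is proved in Section~\ref{sec:disc}, which does not involve the evolution. The limit is carried out in Section~\ref{sec:limit}.

\section*{Notation and preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)_2$ for the scalar product of $L^2(\Omega)$, $[f]$ for the mean of $f$ over $\Omega$, and $f^+=\max\{f,0\}$. The space $B([0,T];X)$ consists of the bounded functions from $[0,T]$ to $X$. The subscript in $C_0$ and $C^1_0$ indicates compact support, and $A_t$ is the slice at time $t$ of a space-time set $A$. Constants denoted by $C$ never depend on $\eps$.

Besides Sobolev embeddings, the trace inequality in $W^{1,1}(\Omega)$, and the basic facts on $BV$ functions and on disintegration of measures \cite{AFP}, we use two standard results.
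\begin{itemize}
\item The Aubin--Lions lemma \cite{Simon}: if $X_0\subset X_1\subset X_2$ are Banach spaces and the first embedding is compact, then bounded sets of $L^2(0,T;X_0)\cap H^1(0,T;X_2)$ are relatively compact in $L^2(0,T;X_1)$.
\item A Borel field of symmetric matrices has a Borel orthonormal basis of eigenvectors \cite{Azoff}.
\end{itemize}

\medskip

\noindent\textbf{Varifolds.} Let $\mc P:=\mathbb S^{d-1}/\{\pm1\}$. By a varifold in $\Omega$ we mean a Radon measure $\mc V$ on $\Omega\times\mc P$. Its first variation is
\[
\langle\delta\mc V,Y\rangle:=\int_{\Omega\times\mc P}\nabla Y(x):(I-\pi\otimes\pi)\d\mc V(x,\pi),\qquad Y\in C^1_0(\Omega;\R^d).
\]

\section{Setting and main results}\label{sec:setting}

The hypotheses are those of \cite{RR}. Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a bounded connected open set of class $C^{2,1}$. The potential $F\in C^3(\R)$ is nonnegative, its zeros are exactly $\pm1$, and for some $c>0$, $\delta_0\in(0,1)$ and $p\in[3,6)$ one has $F''(u)\ge c|u|^{p-2}$ whenever $|u|\ge1-\delta_0$. Hence there are positive constants such that
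\begin{equation}\label{eq:F}
F(u)\ge c_F|u|^p-C_F,\qquad F(u)\ge\overline c_F(|u|-1)^2,\qquad\text{for all }u\in\R.
\end{equation}

In Problem P, the function $P\ge0$ is locally Lipschitz and, for some $r\in[1,p-2]$,
\begin{equation}\label{eq:P}
|P'(u)|\le C(1+|u|^{r-1})\ \text{ a.e.},\qquad\text{so that}\qquad P(u)\le C_P(1+|u|^r).
\end{equation}
In addition $F=F_{\rm c}+F_{\rm nc}$, where both summands are of class $C^2$, $F_{\rm nc}''$ is bounded, and $c(1+|u|^{p-2})\le F''_{\rm c}(u)\le C(1+|u|^{p-2})$.

In Problem H, the function $H\in C^2(\R;[0,1])$ is Lipschitz and
\begin{equation}\label{eq:H}
H(u)|F'(u)|\le CF(u)\qquad\text{whenever }F'(u)<0.
\end{equation}
In addition $|F'(u)|\le C(1+F(u))$ and $|F''(u)|\le C(1+|u|^{p-2})$. In both problems the additional conditions on $F$ serve only for well-posedness.

The Ginzburg--Landau energy and its density are
\[
E^\eps(t):=\int_\Omega e^\eps(\varphi^\eps(t))\d x,\qquad e^\eps(u):=\frac\eps2|\nabla u|^2+\frac1\eps F(u).
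\]
To write a single energy balance for the two problems, we set
\begin{align*}
&\text{Problem P:}&&Z:=\sqrt{P(\varphi)}\,(\sigma-\mu),&&G:=0,\\
&\text{Problem H:}&&Z:=\sqrt{H(\varphi)}\,\sigma,&&G:=(\sigma-1)H(\varphi).
\end{align*}
The symbols $R^\eps,S^\eps,Z^\eps,G^\eps$ stand for these functions evaluated at $(\varphi^\eps,\sigma^\eps,\mu^\eps)$. Without superscript they are evaluated at the limit $(\varphi,\sigma,\mu)$.

\subsection{Diffuse interface models}

The solutions under study are those constructed in \cite{FGR} for Problem P and in \cite{GLR} for Problem H. We list the properties that we need; see also \cite[Theorems~1.1 and~1.4]{RR}.

\begin{thm}[\textbf{Well-posedness}]\label{thm:wp}
Let $\varphi^\eps_0\in H^3(\Omega)$ with $\partial_n\varphi^\eps_0=0$ on $\partial\Omega$, and let $\sigma^\eps_0\in H^1(\Omega)$. In Problem H suppose also that $0\le\sigma^\eps_0\le1$. Then \eqref{eq:diffuse} has a unique strong solution, and:
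\begin{itemize}
\item[(1)] $\varphi^\eps\in L^2(0,T;H^3(\Omega))\cap C([0,T];H^1(\Omega))$, with $\partial_n\varphi^\eps=0$ on $\partial\Omega$; $\sigma^\eps,\mu^\eps\in L^2(0,T;H^1(\Omega))$; $\dot\varphi^\eps,\dot\sigma^\eps\in L^2(Q)$; in Problem H, $0\le\sigma^\eps\le1$;
\item[(2)] at almost every time, for all $\Phi,\Psi\in H^1(\Omega)$,
\begin{equation}\label{eq:weak}
(\dot\varphi^\eps,\Phi)_2+(\nabla\mu^\eps,\nabla\Phi)_2=(R^\eps,\Phi)_2,\qquad(\dot\sigma^\eps,\Psi)_2+(\nabla\sigma^\eps,\nabla\Psi)_2=(S^\eps,\Psi)_2;
\end{equation}
\item[(3)] for all $t\in[0,T]$,
\begin{equation}\label{eq:EB}
\begin{aligned}
&E^\eps(t)+\frac12\|\sigma^\eps(t)\|_2^2+\int_0^t\big(\|\nabla\mu^\eps\|_2^2+\|\nabla\sigma^\eps\|_2^2+\|Z^\eps\|_2^2\big)\d\tau\\
&\qquad=E^\eps(0)+\frac12\|\sigma^\eps_0\|_2^2+\int_0^t(\mu^\eps,G^\eps)_2\d\tau.
\end{aligned}
\end{equation}
\end{itemize}
\end{thm}

\subsection{Sharp interface models}

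The following is \cite[Definition~1.7]{RR}, which is modelled on \cite{Chen}.

\begin{defi}\label{def:sol}
Let $\Omega_0\subseteq\Omega$ be measurable, $\sigma_0\in L^2(\Omega)$ and $\wT>0$. We call $(Q^C,\sigma,\mu,V)$ a \emph{varifold solution} of \eqref{eq:sharp} in $[0,\wT]$ with data $(\Omega_0,\sigma_0)$ if, setting $\varphi:=-1+2\chi_{Q^C}$:
\begin{itemize}
\item[(a)] $\sigma,\mu\in L^2(0,\wT;H^1(\Omega))$;
\item[(b)] $\chi_{Q^C}\in C([0,\wT];L^1(\Omega))\cap B([0,\wT];BV(\Omega))$;
\item[(c)] $V$ is a Radon measure on $(0,\wT)\times\Omega\times\mc P$ of the form $\d V=\d V^t\d t$, where for almost every $t$
\begin{equation}\label{eq:Vt}
\int_{\Omega\times\mc P}\psi\d V^t=\sum_{i=1}^d\int_\Omega c^t_i(x)\,\psi(x,\pi^t_i(x))\d\lambda^t(x),\qquad\psi\in C_0(\Omega\times\mc P),
\end{equation}
for a Radon measure $\lambda^t$ on $\overline\Omega$ with $2\theta|D\chi_{Q^C_t}|\le\lambda^t$, and $\lambda^t$-measurable maps $c^t_i\colon\overline\Omega\to\R$, $\pi^t_i\colon\overline\Omega\to\mc P$ such that
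\begin{equation}\label{eq:coeff}
0\le c^t_i\le1,\qquad\sum_{i=1}^dc^t_i\ge1,\qquad\sum_{i=1}^d\pi^t_i\otimes\pi^t_i=I,\qquad\lambda^t\text{-a.e.};
\end{equation}
\item[(d)] for all $\Phi,\Psi\in L^2(0,\wT;H^1(\Omega))\cap H^1(0,\wT;L^2(\Omega))$ vanishing at time $\wT$,
\begin{align*}
\int_0^{\wT}\big(-(1+\varphi,\dot\Phi)_2+(\nabla\mu,\nabla\Phi)_2-(R,\Phi)_2\big)\d\tau&=2\int_{\Omega_0}\Phi(0)\d x,\\
\int_0^{\wT}\big(-(\sigma,\dot\Psi)_2+(\nabla\sigma,\nabla\Psi)_2-(S,\Psi)_2\big)\d\tau&=(\sigma_0,\Psi(0))_2;
\end{align*}
\item[(e)] for almost every $t$ and all $Y\in C^1_0(\Omega;\R^d)$, $\ \langle\delta V^t,Y\rangle=2\int_{Q^C_t}\dv(\mu(t)Y)\d x$;
\item[(f)] for almost all $s\le t$ in $(0,\wT)$,
\begin{align*}
&\lambda^t(\overline\Omega)+\frac12\|\sigma(t)\|_2^2+\int_s^t\big(\|\nabla\mu\|_2^2+\|\nabla\sigma\|_2^2+\|Z\|_2^2\big)\d\tau\\
&\qquad\le\lambda^s(\overline\Omega)+\frac12\|\sigma(s)\|_2^2+\int_s^t(\mu,G)_2\d\tau.
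\end{align*}
\end{itemize}
\end{defi}

\subsection{Main results}

We take initial data as in Theorem~\ref{thm:wp} such that
\begin{equation}\label{eq:data}
E^\eps(0)+\frac12\|\sigma^\eps_0\|_2^2\le\mc E_0,\qquad|[\varphi^\eps_0]|\le c_0<1.
\end{equation}
The next two statements are \cite[Theorems~1.8 and~1.10]{RR}, with the small improvements listed in Remark~\ref{rmk:compare}.

\begin{thm}[\textbf{Sharp interface limit for Problem P}]\label{thm:P}
Let $(\varphi^\eps,\sigma^\eps)$ solve Problem P with data satisfying \eqref{eq:data}. Along a subsequence $\eps\to0$, the data $\sigma^\eps_0$ converge weakly in $L^2(\Omega)$ to some $\sigma_0$, and:
\begin{itemize}
\item[(I)] $\varphi^\eps\to\varphi=-1+2\chi_{Q^C}$ in $C([0,T];L^q(\Omega))$ for all $q\in[1,p)$, where $Q^C$ is measurable and $\chi_{Q^C}\in C^{1/4}([0,T];L^1(\Omega))\cap B([0,T];BV(\Omega))$;
\item[(II)] $\sigma^\eps\to\sigma$ weakly in $L^2(0,T;H^1(\Omega))$ and strongly in $L^2(0,T;L^q(\Omega))$ for all $q\in[1,6)$;
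\item[(III)] $e^\eps(\varphi^\eps)\d t\d x\overset{*}{\wto}\lambda$ and $\eps\,\partial_i\varphi^\eps\partial_j\varphi^\eps\d t\d x\overset{*}{\wto}\lambda_{i,j}$ as Radon measures on $\overline Q$.
\end{itemize}
Let
\begin{equation}\label{eq:Tcr}
\Tcr:=\sup\big\{t\in(0,T]:\ 0<|Q^C_s|<|\Omega|\text{ for all }s\in[0,t]\big\}.
\end{equation}
Then $\Tcr>0$, and there are $\mu\in L^2_{\rm loc}([0,\Tcr);H^1(\Omega))$ and a Radon measure $V$ on $(0,\Tcr)\times\Omega\times\mc P$ such that, for every $\wT\in(0,\Tcr)$:
\begin{itemize}
\item[(IV)] $\mu^\eps\wto\mu$ in $L^2(0,\wT;H^1(\Omega))$;
\item[(V)] $(Q^C,\sigma,\mu,V)$ is a varifold solution in $[0,\wT]$ with data $(Q^C_0,\sigma_0)$, one has $\d\lambda=\d\lambda^t\d t$, and for all $Y\in C^1_0([0,\wT]\times\Omega;\R^d)$
\begin{equation}\label{eq:firstvar}
\int_0^{\wT}\langle\delta V^\tau,Y(\tau)\rangle\d\tau=\int_0^{\wT}\!\!\int_\Omega\nabla Y:\big(I\d\lambda-(\mathrm d\lambda_{i,j})_{d\times d}\big).
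\end{equation}
\end{itemize}
Finally, $\Tcr=T$ and {\rm(IV)}, {\rm(V)} hold with $\wT=T$ if either
\begin{equation}\label{eq:small1}
T\mc E_0\max\{P(1),P(-1)\}<|\Omega|(1-c_0)^2,
\end{equation}
or
\begin{equation}\label{eq:small2}
|[\varphi^\eps_0+\sigma^\eps_0]|\le d_0<1\quad\text{and}\quad\mc E_0<\frac{|\Omega|}2(1-d_0)^2.
\end{equation}
If $P(1)$ and $P(-1)$ are both positive, {\rm(IV)} and {\rm(V)} hold with $\wT=T$ whatever the value of $\Tcr$.
\end{thm}

\begin{thm}[\textbf{Sharp interface limit for Problem H}]\label{thm:H}
Let $(\varphi^\eps,\sigma^\eps)$ solve Problem H with data satisfying \eqref{eq:data}. Along a subsequence, $\sigma^\eps_0\wto\sigma_0$ in $L^2(\Omega)$ and {\rm(I)}--{\rm(V)} hold, with $\Tcr=T$ and $\wT=T$. Moreover $0\le\sigma\le1$, and $\sigma^\eps\to\sigma$ in $L^q(Q)$ for all $q\in[1,\infty)$.
\end{thm}

\begin{rmk}\label{rmk:compare}
In \cite{RR} the H\"older exponent in (I) is $1/8$, and the result for Problem H is stated up to the extinction time of the tumor, which turns out to be $T$. In place of \eqref{eq:small1} one finds there the condition $T\mc E_0<\frac{|\Omega|c_F}{2C_P(c_F+C_F)}(1-c_0)^2$. This implies \eqref{eq:small1}, because $P(\pm1)\le2C_P$.
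\end{rmk}

\begin{rmk}\label{rmk:Tcr}
The formula for $\Tcr$ in \cite{RR} displays the condition $0<|Q^C_t|<|\Omega|$ at the time $t$ only. It is explained there as the absence of pure phases before $\Tcr$, and is used in that sense in \cite[Section~2.3]{RR}. Formula \eqref{eq:Tcr} spells out this meaning. The distinction is immaterial for Problem H, and for Problem P when $P(1)$ and $P(-1)$ are both zero or both positive, since our conclusions then hold in $[0,T]$. If exactly one of these values is zero, our proof works until the limit reaches the pure phase at which $P$ vanishes. Whether that phase can later be left is not decided here, nor in \cite{RR}.
\end{rmk}

\section{Estimate of the discrepancy}\label{sec:disc}

In this section $\eps$ and the function $u$ are fixed, and constants depend only on $\Omega$ and $F$.

\begin{thm}\label{thm:disc}
Let $\eps\in(0,1/2]$ and $u\in H^3(\Omega)$ with $\partial_nu=0$ on $\partial\Omega$. Set $\mu:=-\eps\Delta u+F'(u)/\eps$ and $E:=\int_\Omega e^\eps(u)\d x$. Then
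\[
\int_\Omega\xi^\eps(u)^+\d x\le\eps|\Omega|+C|\log\eps|\big(\sqrt{\eps E}\,\|\mu\|_2+\eps E\big).
\]
\end{thm}

\subsection{Pointwise identities}

Write $\xi:=\xi^\eps(u)$, and let
\[
h:=(\xi-\eps)^+,\qquad U:=\{x\in\Omega:\ h(x)>0\}.
\]
Since $d\le3$, we have $\nabla u\in H^2(\Omega)\subset C(\overline\Omega)\cap W^{1,6}(\Omega)$. Thus $h\in H^1(\Omega)\cap C(\overline\Omega)$, the set $U$ is open, and $\nabla h=\chi_U\nabla\xi$. By the definition of $h$,
\begin{equation}\label{eq:U}
h\le\frac\eps2|\nabla u|^2\quad\text{and}\quad\eps|\nabla u|>\sqrt{F(u)+\eps^2}\qquad\text{in }U.
\end{equation}
In particular $|\nabla u|>1$ in $U$, so the critical points of $u$ play no role. Fix a smooth function $\rho\colon[0,\infty)\to(0,\infty)$, constant near $0$ and equal to the identity on $[1,\infty)$. Define
\[
\nu:=\frac{\nabla u}{\rho(|\nabla u|)}\in H^2(\Omega;\R^d),\qquad N:=(\nu\cdot\nabla)\nu-\nu\dv\nu\in H^1(\Omega;\R^d).
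\]
Then $|\nu|\le C$ in $\overline\Omega$, and $\nu=\nabla u/|\nabla u|$ in $U$.

\begin{lemma}\label{lem:id}
Almost everywhere in $U$ one has
\begin{equation}\label{eq:id}
\dv\nu=-N\cdot\nu,\qquad\nabla\xi=\eps|\nabla u|^2N-\mu\nabla u,\qquad\dv N\ge-|N|^2.
\end{equation}
On $\partial\Omega$ one has $\nu\cdot n=0$ and $|N\cdot n|\le C$.
\end{lemma}

\begin{proof}
In $U$ let $A:=\nabla^2u$ and $\Pi:=I-\nu\otimes\nu$. The matrix $\nabla\nu=(\partial_j\nu_i)$ equals $\Pi A/|\nabla u|$. Therefore $(\nu\cdot\nabla)\nu=\Pi A\nu/|\nabla u|$ is orthogonal to $\nu$, which gives the first identity. Moreover $\dv\nu=(\Delta u-A\nu\cdot\nu)/|\nabla u|$, and so $N=(A\nu-\Delta u\,\nu)/|\nabla u|$. Using $F'(u)/\eps=\mu+\eps\Delta u$ we get
\[
\nabla\xi=\eps A\nabla u-\frac1\eps F'(u)\nabla u=\eps(A\nabla u-\Delta u\nabla u)-\mu\nabla u,
\]
which is the second identity. In the divergence of $N$ the second derivatives of $\nu$ cancel, leaving
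\[
\dv N=\tr\big((\nabla\nu)^2\big)-(\dv\nu)^2=\frac{|\Pi A\Pi|^2}{|\nabla u|^2}-(N\cdot\nu)^2\ge-|N|^2.
\]

On $\partial\Omega$ we have $\nu\cdot n=0$ by the Neumann condition. Extend $n$ to a field of class $C^{1,1}(\overline\Omega)$. The function $\nu\cdot n\in H^2(\Omega)$ vanishes on $\partial\Omega$, so its derivative along the tangent field $\nu$ vanishes there too. Hence $N\cdot n=((\nu\cdot\nabla)\nu)\cdot n=-((\nu\cdot\nabla)n)\cdot\nu$ on $\partial\Omega$, and this is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disc}}

Consider the following functions in $L^2(U)$, whose norm we denote by $\|\cdot\|$:
\[
a:=\sqrt\eps\,|\nabla u||N|,\qquad b:=\sqrt\eps\,|\nabla u|,\qquad m:=\frac{|\mu|}{\sqrt\eps}.
\]
By \eqref{eq:U} and \eqref{eq:id}, in $U$ we have $h\le b^2/2$ and $|\nabla\xi|\le b(a+m)$.

\smallskip

\noindent\emph{Step 1: the field $hN$.} This field belongs to $W^{1,1}(\Omega;\R^d)$, and its divergence vanishes almost everywhere outside $U$. In $U$, by \eqref{eq:id},
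\[
\dv(hN)\ge\eps|\nabla u|^2|N|^2-\mu\nabla u\cdot N-h|N|^2\ge\frac12a^2-ma.
\]
The divergence theorem, the bound on $N\cdot n$ and the trace inequality give
\[
\int_U\Big(\frac12a^2-ma\Big)\d x\le C\int_{\partial\Omega}h\d\mc H^{d-1}\le C\int_U(h+|\nabla\xi|)\d x\le C\int_Ub\,(b+a+m)\d x.
\]
By Young's inequality it follows that
\begin{equation}\label{eq:step1}
\|a\|\le C(\|m\|+\|b\|).
\end{equation}

\smallskip

\noindent\emph{Step 2: the field $hk(u)\nu$.} Let
\[
k(z):=\int_0^z\frac{\mathrm dy}{\sqrt{F(y)+\eps^2}},\qquad K:=\sup_\R|k|.
\]
By \eqref{eq:F}, the integrand is at most $C/(||y|-1|+\eps)$ for $|y|\le2$, and at most $C|y|^{-p/2}$ for $|y|\ge2$. Since $p>2$, we obtain $K\le C|\log\eps|$. By \eqref{eq:U} we have $k'(u)|\nabla u|\ge1/\eps$ and $0\le\eps|\nabla u|^2-h\le b^2$ in $U$. So \eqref{eq:id} yields, in $U$,
\begin{align*}
\dv\big(hk(u)\nu\big)&=hk'(u)|\nabla u|+k(u)\Big(\big(\eps|\nabla u|^2-h\big)N\cdot\nu-\mu|\nabla u|\Big)\\
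&\ge\frac h\eps-Kb\,(a+m).
\end{align*}
The left-hand side vanishes almost everywhere outside $U$, and its integral is zero because $\nu\cdot n=0$. With \eqref{eq:step1} we conclude that
\[
\int_\Omega h\d x\le\eps K\|b\|(\|a\|+\|m\|)\le C\eps|\log\eps|\,\|b\|(\|m\|+\|b\|).
\]
The theorem follows, since $\|b\|^2\le2E$, $\|m\|\le\|\mu\|_2/\sqrt\eps$ and $\xi^+\le h+\eps$.\qed

\section{Sharp interface limit for Problems P and H}\label{sec:limit}

We now prove Theorems~\ref{thm:P} and~\ref{thm:H} together. Throughout, \eqref{eq:data} is in force, $\eps\le1/2$, and subsequences are not relabelled.

\subsection{Uniform bounds}

\begin{prop}\label{prop:bounds}
Independently of $\eps$:
\begin{itemize}
\item[(i)] $E^\eps(t)+\|\sigma^\eps(t)\|_2\le C$ for all $t$, and $\nabla\mu^\eps,\nabla\sigma^\eps,Z^\eps$ are bounded in $L^2(Q)$;
\item[(ii)] $\|\varphi^\eps(t)\|_p\le C$ and $\||\varphi^\eps(t)|-1\|_2\le C\sqrt\eps$ for all $t$;
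\item[(iii)] $\dot\varphi^\eps$ and $\dot\sigma^\eps$ are bounded in $L^2(0,T;H^1(\Omega)^*)$.
\end{itemize}
\end{prop}

\begin{proof}
For Problem P, (i) is contained in \eqref{eq:EB}. For Problem H, we insert the definition of $\mu^\eps$ and integrate by parts:
\begin{align*}
(\mu^\eps,G^\eps)_2&=\int_\Omega\Big(\eps H(\varphi^\eps)\nabla\varphi^\eps\cdot\nabla\sigma^\eps+(\sigma^\eps-1)\Big(\eps H'(\varphi^\eps)|\nabla\varphi^\eps|^2+\frac1\eps(HF')(\varphi^\eps)\Big)\Big)\d x\\
&\le\frac12\|\nabla\sigma^\eps\|_2^2+CE^\eps.
\end{align*}
Here we used $0\le\sigma^\eps\le1$, the bounds on $H$ and $H'$, and $-HF'\le CF$, which follows from \eqref{eq:H}. Then \eqref{eq:EB} and Gr\"onwall's lemma give (i). Item (ii) follows from (i) and \eqref{eq:F}.

Since $L^{6/5}(\Omega)\subset H^1(\Omega)^*$, by \eqref{eq:weak} item (iii) holds once $R^\eps$ and $S^\eps$ are bounded in $L^2(0,T;L^{6/5}(\Omega))$. In Problem H we have $|R^\eps|,|S^\eps|\le1$. In Problem P, the inequalities $r\le p-2$ and $p<6$ give
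\begin{equation}\label{eq:exp}
3r/2<p.
\end{equation}
Hence $\|\sqrt{P(\varphi^\eps)}\|_3\le C$ by (ii), and $R^\eps=-S^\eps=\sqrt{P(\varphi^\eps)}\,Z^\eps$ satisfies $\|R^\eps\|_{6/5}\le C\|Z^\eps\|_2$.
\end{proof}

\subsection{Compactness}

We use a bounded version of the Modica--Mortola change of variable \cite{Mod87}. Let $W(u):=-1+\frac1\theta\int_{-1}^u\sqrt{2F(y)}\d y$ for $|u|\le1$, and $W(u):=\operatorname{sign}u$ otherwise. The function $W$ is Lipschitz, of class $C^1$, and fixes $\pm1$. Thus $|W(u)-u|\le C||u|-1|$, and $w^\eps:=W(\varphi^\eps)$ satisfies
\begin{equation}\label{eq:w}
|w^\eps|\le1,\qquad\theta|\nabla w^\eps|\le e^\eps(\varphi^\eps),\qquad\|w^\eps(t)-\varphi^\eps(t)\|_2\le C\sqrt\eps.
\end{equation}

\begin{prop}\label{prop:comp}
Along a subsequence, $\sigma^\eps_0\wto\sigma_0$ in $L^2(\Omega)$ and {\rm(I)}--{\rm(III)} hold. Moreover:
\begin{itemize}
\item in Problem P, $\sqrt{P(\varphi^\eps)}\to\sqrt{P(\varphi)}$ in $C([0,T];L^3(\Omega))$;
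\item in Problem H, $0\le\sigma\le1$, and $\sigma^\eps\to\sigma$, $H(\varphi^\eps)\to H(\varphi)$ in $L^q(Q)$ for all finite $q$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $s<t$ and extend $v:=w^\eps(t)-w^\eps(s)$ by zero outside $\Omega$. By \eqref{eq:w}, $|v|\le2$ and $v$ is bounded in $BV(\R^d)$. So its mollification $v_\eta$ at scale $\eta:=(t-s)^{1/4}$ satisfies $|v_\eta|\le2$, $\|v-v_\eta\|_1\le C\eta$ and $\|v_\eta\|_{H^1(\Omega)}\le C/\eta$. By \eqref{eq:w} and Proposition~\ref{prop:bounds}(iii),
\begin{equation}\label{eq:equi}
\begin{aligned}
\|v\|_2^2&=(v,v-v_\eta)_2+(v,v_\eta)_2\le C\eta+C\sqrt\eps+\int_s^t(\dot\varphi^\eps(\tau),v_\eta)_2\d\tau\\
&\le C\Big(\eta+\sqrt\eps+\frac{(t-s)^{1/2}}\eta\Big)\le C\big((t-s)^{1/4}+\sqrt\eps\big).
\end{aligned}
\end{equation}
For each $t$, the functions $w^\eps(t)$ are bounded in $BV(\Omega)\cap L^\infty(\Omega)$, hence relatively compact in $L^2(\Omega)$. Choose a subsequence converging at all rational times. By \eqref{eq:equi} it is a Cauchy sequence in $C([0,T];L^2(\Omega))$. Its limit $\varphi$ belongs to $B([0,T];BV(\Omega))$, and by \eqref{eq:w} it is also the limit of $\varphi^\eps$. Proposition~\ref{prop:bounds}(ii) shows that $\varphi=-1+2\chi_{Q^C}$ for a measurable set $Q^C$ and, by interpolation, that the convergence holds in $C([0,T];L^q(\Omega))$ for $q<p$. Letting $\eps\to0$ in \eqref{eq:equi} we find
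\[
4\|\chi_{Q^C_t}-\chi_{Q^C_s}\|_1=\|\varphi(t)-\varphi(s)\|_2^2\le C(t-s)^{1/4}.
\]
This proves (I). Item (II) follows from Proposition~\ref{prop:bounds} and the Aubin--Lions lemma for $H^1(\Omega)\subset L^q(\Omega)\subset H^1(\Omega)^*$, $q\in[2,6)$. Item (III) and the convergence of $\sigma^\eps_0$ follow by weak compactness, since $\eps|\nabla\varphi^\eps|^2\le2e^\eps(\varphi^\eps)$.

In Problem P, \eqref{eq:P} and H\"older's inequality give, at every time,
\[
\big\|\sqrt{P(\varphi^\eps)}-\sqrt{P(\varphi)}\big\|_3^2\le\|P(\varphi^\eps)-P(\varphi)\|_{3/2}\le C\|\varphi^\eps-\varphi\|_{3r/2}\,\big\|1+|\varphi^\eps|\big\|_{3r/2}^{r-1}.
\]
The right-hand side tends to zero uniformly by (I) and \eqref{eq:exp}. The assertions on Problem H follow from (I), (II), the bound $0\le\sigma^\eps\le1$, and the fact that $H$ is bounded and Lipschitz.
\end{proof}

We turn to the chemical potential. The stress tensor
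\[
\mathbb T^\eps:=e^\eps(\varphi^\eps)I-\eps\nabla\varphi^\eps\otimes\nabla\varphi^\eps
\]
satisfies $\dv\mathbb T^\eps=\mu^\eps\nabla\varphi^\eps$, by direct differentiation. Hence, at almost every time,
\begin{equation}\label{eq:stress}
\int_\Omega\nabla Y:\mathbb T^\eps\d x=\int_\Omega\varphi^\eps\dv(\mu^\eps Y)\d x,\qquad Y\in C^1_0(\Omega;\R^d).
\end{equation}
We say that $\wT\in(0,T]$ is \emph{admissible} if, for each $t\in[0,\wT]$, either $0<|Q^C_t|<|\Omega|$, or we are in Problem P and $\varphi(t)$ is a constant at which $P$ is positive. Since $|[\varphi(0)]|\le c_0$, item (I) shows that $\Tcr>0$. Every $\wT\in(0,\Tcr)$ is admissible.

\begin{lemma}\label{lem:mu}
If $\wT$ is admissible, then $\mu^\eps$ is bounded in $L^2(0,\wT;H^1(\Omega))$.
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, $\widehat\mu^\eps:=\mu^\eps-[\mu^\eps]$ is bounded in $L^2(0,T;H^1(\Omega))$. As $[0,\wT]$ is compact, it is enough to bound $[\mu^\eps]$ in $L^2$ near each $t_0\in[0,\wT]$, for small $\eps$.

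Suppose that $\varphi(t_0)$ is not constant. Since $\Omega$ is connected, there is $Y\in C^1_0(\Omega;\R^d)$ with $\int_\Omega\varphi(t_0)\dv Y\d x=2$. By (I), we have $\int_\Omega\varphi^\eps(t)\dv Y\d x\ge1$ for $t$ near $t_0$ and small $\eps$. For almost every such $t$, \eqref{eq:stress} gives
\[
|[\mu^\eps]|\le\Big|\int_\Omega\big(\nabla Y:\mathbb T^\eps-\varphi^\eps\dv(\widehat\mu^\eps Y)\big)\d x\Big|\le C\big(1+\|\widehat\mu^\eps\|_{H^1(\Omega)}\big).
\]

Otherwise we are in Problem P and $P(\varphi(t_0))>0$. By Proposition~\ref{prop:comp}, the norm $\|\sqrt{P(\varphi^\eps(t))}\|_2$ stays away from zero for $t$ near $t_0$ and small $\eps$. The identity $\sqrt{P(\varphi^\eps)}\,[\mu^\eps]=\sqrt{P(\varphi^\eps)}\,(\sigma^\eps-\widehat\mu^\eps)-Z^\eps$ then gives $|[\mu^\eps]|\le C(\|\sigma^\eps-\widehat\mu^\eps\|_6+\|Z^\eps\|_2)$. In both cases the right-hand side is bounded in $L^2(0,T)$.
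\end{proof}

\subsection{Proof of Theorems~\ref{thm:P} and~\ref{thm:H}}

In view of Proposition~\ref{prop:comp}, it remains to prove (IV) and (V) for every admissible $\wT$, and to decide when $T$ is admissible. By Lemma~\ref{lem:mu} and a diagonal argument, (IV) holds for all admissible $\wT$ along one subsequence and with one limit $\mu$. Fix such a $\wT$. Conditions (a) and (b) of Definition~\ref{def:sol} are already known.

\smallskip

\noindent\emph{Step 1: the equations.} On the time interval $(0,\wT)$ we have
\begin{equation}\label{eq:sources}
\begin{gathered}
Z^\eps\wto Z\ \text{ in }L^2(0,\wT;L^2(\Omega)),\qquad G^\eps\to G\ \text{ in }L^2(0,\wT;L^2(\Omega)),\\
R^\eps\wto R\ \text{ and }\ S^\eps\wto S\ \text{ in }L^2(0,\wT;L^{6/5}(\Omega)).
\end{gathered}
\end{equation}
In Problem H this follows at once from Proposition~\ref{prop:comp}. In Problem P, the difference $\sigma^\eps-\mu^\eps$ converges weakly in $L^2(0,\wT;L^6(\Omega))$. We multiply it once, and then twice, by $\sqrt{P(\varphi^\eps)}$, which converges strongly in $C([0,T];L^3(\Omega))$.

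Now test \eqref{eq:weak} with $\Phi$ and $\Psi$ as in (d), write $\dot\varphi^\eps$ as the derivative of $1+\varphi^\eps$, and integrate by parts in time. Every term converges by (I), (II), (IV) and \eqref{eq:sources}, and $1+\varphi^\eps_0\to2\chi_{Q^C_0}$ in $L^2(\Omega)$. This proves (d).

\smallskip

\noindent\emph{Step 2: the energy inequality.} Since $E^\eps\le C$, the time marginal of $\lambda$ has a bounded density. By disintegration, $\d\lambda=\d\lambda^t\d t$, and $E^\eps$ converges weakly$^*$ in $L^\infty(0,T)$ to the function $t\mapsto\lambda^t(\overline\Omega)$. Multiply \eqref{eq:EB} by $\dot\psi$, where $0\le\psi\in C^1_0(0,\wT)$, and integrate by parts in the time integrals. By (II), (IV), \eqref{eq:sources} and weak lower semicontinuity,
\[
\int_0^{\wT}\psi\,\big(\|\nabla\mu\|_2^2+\|\nabla\sigma\|_2^2+\|Z\|_2^2-(\mu,G)_2\big)\d t\le\int_0^{\wT}\dot\psi\,\Big(\lambda^t(\overline\Omega)+\frac12\|\sigma\|_2^2\Big)\d t.
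\]
Letting $\psi$ approximate $\chi_{(s,t)}$, with $s$ and $t$ Lebesgue points of the last bracket, gives (f).

\smallskip

\noindent\emph{Step 3: the varifold.} Since $0\le\eps\nabla\varphi^\eps\otimes\nabla\varphi^\eps\le2e^\eps(\varphi^\eps)I$, we can write $\lambda_{i,j}=g_{i,j}\lambda$, where $g$ is a bounded Borel field of symmetric nonnegative matrices. Theorem~\ref{thm:disc} applies to $\varphi^\eps(t)$ for almost every $t$. Together with Proposition~\ref{prop:bounds} and Lemma~\ref{lem:mu}, it gives
\[
\int_0^{\wT}\!\!\int_\Omega\xi^\eps(\varphi^\eps)^+\d x\d t\le C\sqrt\eps\,|\log\eps|\longrightarrow0.
\]
As $\eps|\nabla\varphi^\eps|^2=e^\eps(\varphi^\eps)+\xi^\eps(\varphi^\eps)$, we deduce that $\tr g\le1$ holds $\lambda$-a.e.\ in $[0,\wT]\times\overline\Omega$.

Write $g=\sum_i\alpha_i\,\pi_i\otimes\pi_i$, with a Borel orthonormal basis $(\pi_i)$ and $\alpha_i\ge0$, and set
\[
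\beta:=\frac{1-\tr g}{d-1}\ge0,\qquad c_i:=\alpha_i+\beta.
\]
Then $0\le c_i\le\alpha_i+1-\tr g\le1$ and $\sum_ic_i=1+\beta$. Therefore $c_i^t:=c_i(t,\cdot)$ and $\pi_i^t:=\pm\pi_i(t,\cdot)$ satisfy \eqref{eq:coeff} for almost every $t$, and
\[
\sum_{i=1}^dc_i\,(I-\pi_i\otimes\pi_i)=(1+\beta)I-g-\beta I=I-g.
\]
Define $V^t$ by \eqref{eq:Vt} and let $\d V:=\d V^t\d t$; this definition does not depend on $\wT$. The last identity shows that $\langle\delta V^t,Y\rangle=\int_\Omega\nabla Y:(I-g)\d\lambda^t$, which implies \eqref{eq:firstvar}.

Next fix $Y\in C^1_0(\Omega;\R^d)$. Besides \eqref{eq:stress}, we have by \eqref{eq:w}
\[
\theta\int_\Omega w^\eps\dv Y\d x\le\int_\Omega|Y|\,e^\eps(\varphi^\eps)\d x.
\]
Multiply both relations by an arbitrary $0\le\psi\in C_0(0,\wT)$, integrate in time, and let $\eps\to0$ using (I), (III) and (IV). Since $\varphi=-1+2\chi_{Q^C}$ and $Y$ has compact support, we obtain for almost every $t$
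\[
\langle\delta V^t,Y\rangle=2\int_{Q^C_t}\dv(\mu(t)Y)\d x,\qquad2\theta\int_{Q^C_t}\dv Y\d x\le\int_\Omega|Y|\d\lambda^t.
\]
All terms are continuous in $Y$ for the $C^1$ norm. Using a countable dense family of fields, the exceptional set of times can thus be taken independent of $Y$. The first relation is (e). The second gives $2\theta|D\chi_{Q^C_t}|\le\lambda^t$, which completes (c). So (V) is proved.

\smallskip

\noindent\emph{Step 4: the whole time interval.} If $P(1)$ and $P(-1)$ are positive, then $T$ is admissible by definition. In the remaining cases we show that $|[\varphi(t)]|<1$ for all $t\in[0,T]$, so that $\Tcr=T$ and $T$ is admissible. Taking $\Phi=1$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:mass}
|[\varphi^\eps(t)]|\le c_0+|\Omega|^{-1}\|R^\eps\|_{L^1(Q)}.
\end{equation}

In Problem P, \eqref{eq:EB} yields $\|R^\eps\|_{L^1(Q)}\le\sqrt{\mc E_0}\,\|\sqrt{P(\varphi^\eps)}\|_{L^2(Q)}$. In the limit,
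\[
|[\varphi(t)]|\le c_0+\big(T\mc E_0\max\{P(1),P(-1)\}/|\Omega|\big)^{1/2},
\]
which is less than $1$ under \eqref{eq:small1}. Moreover $[\varphi^\eps+\sigma^\eps]$ is constant in time, because $R^\eps+S^\eps=0$, and $\|\sigma^\eps(t)\|_2^2\le2\mc E_0$. Under \eqref{eq:small2} we therefore get $|[\varphi(t)]|\le d_0+(2\mc E_0/|\Omega|)^{1/2}<1$.

In Problem H, let $z\in\{-1,1\}$ and let $u<z$ be close to $z$. By strict convexity, $F'(u)<0$ and $F(u)\le|F'(u)|(z-u)$. Then \eqref{eq:H} gives $H(u)\le C(z-u)$, so $H(\pm1)=0$. It follows that $\|R^\eps\|_{L^1(Q)}\le\|H(\varphi^\eps)\|_{L^1(Q)}\to0$, and \eqref{eq:mass} gives $|[\varphi(t)]|\le c_0<1$. Both theorems are proved.\qed

\end{document}
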